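\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Two consecutive large gaps between zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On the Riemann Hypothesis, we prove that infinitely many zeros of the Riemann zeta-function are simple and lie more than $6/5$ times the mean spacing away from both of their neighbours. In particular, two consecutive gaps exceed the average infinitely often.
\end{abstract}
\maketitle

\section{Introduction}

Assume the Riemann Hypothesis (RH), and list the zeros $\rho=\frac12+i\gamma$ of $\zeta(s)$ with multiplicity. For three consecutive positive ordinates $\gamma^-\le\gamma\le\gamma^+$, put
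\[
\delta(\gamma)=(\gamma^+-\gamma)\frac{\log\gamma}{2\pi},\qquad
\delta^*(\gamma)=\min\{\gamma-\gamma^-,\gamma^+-\gamma\}\frac{\log\gamma}{2\pi}.
\]
The mean value of $\delta(\gamma)$ is $1$, and $\delta^*(\gamma)=0$ at a multiple zero. The random matrix model predicts that
\[
\lambda=\limsup_\gamma\delta(\gamma)\qquad\text{and}\qquad\lambda^*=\limsup_\gamma\delta^*(\gamma)
\]
are both infinite. For primes, the analogue of $\lambda^*=\infty$ is a theorem of Erd\H{o}s \cite{E}. For zeros, even $\lambda^*>1$ does not seem to have been proved. Our main result supplies this.

\begin{theorem}\label{main}
On RH, for every $\varepsilon>0$ and all large $T$, there are $\gg_\varepsilon T^{1-\varepsilon}$ ordinates $\gamma\in[T,2T]$ with $\delta^*(\gamma)>6/5$.
\end{theorem}

We also record a much easier statement about typical zeros.

\begin{theorem}\label{second}
On RH, for every $\varepsilon>0$ there is $c>0$ such that the zeros with $\delta^*(\gamma)>c$ have lower density at least $19/27-\varepsilon$.
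\end{theorem}

Single large gaps have been studied at length. Mueller \cite{Mu} compared discrete and continuous mean values. Developing this method and the work of Conrey, Ghosh and Gonek \cite{CGG1}, Bui \cite{B} obtained $\lambda>2.9$ on RH. Hall \cite{H} used Wirtinger's inequality instead, which led Bui and Milinovich \cite{BM} to $\lambda>3.18$. Durkan and Pearce-Crump \cite{DP} have recently shown that $\lambda>3.638$. There are also results on the sum of $r$ consecutive gaps \cite{CT}. None of these arguments excludes a very short gap, or a multiple zero, at each end of every long gap.

Much less is known about $\delta^*$. Gonek and Sahay \cite{GS} asked for infinitely many isolated zeros, that is, for $\lambda^*>0$. Lamzouri \cite{L} answered this unconditionally: for some $c>0$, more than $13/20$ of the zeros satisfy $\delta^*(\gamma)\ge c$. See \cite{ARTZ} for runs of gaps of moderate size. The number $19/27$ in Theorem \ref{second} is the proportion of simple zeros found in \cite{CGG2,BH}, which Xu \cite{X} has now raised to $0.7127$.

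Like Hall, we detect gaps by a quadratic inequality for Hardy's function $Z(t)$. Our inequality, however, is centred at a zero and tests both sides of it at once. Let $g(z)=\sum g_nz^n$ have real coefficients and be holomorphic for $|z|\le2$. Set
\[
q_n=g_{n+2}+g_{n+4}+g_{n+6}+\cdots,\qquad Q(g)=g(1)g(-1)-\sum_{n\ge0}q_n^2 .
\]
Then
\begin{equation}\label{test}
Q(g)\le0\quad\text{whenever $g$ has a zero in $[-1,1]$.}
\end{equation}
This is clear if the zero is $\pm1$. Otherwise write $g_\pm=\frac12(g(1)\pm g(-1))$, so that
\[
g(z)=g_++g_-z-(1-z^2)\sum_{n\ge0}q_nz^n .
\]
At a zero $z\in(-1,1)$, Cauchy's inequality gives
\[
(1-z^2)\sum_{n\ge0}q_n^2\ \ge\ (g_++g_-z)^2=(1-z^2)(g_+^2-g_-^2)+(g_+z+g_-)^2 .
\]
Since $g_+^2-g_-^2=g(1)g(-1)$, this proves \eqref{test}.

We shall average $Q$ over the zeros with a weight. Let $L=\log(T/2\pi)$, and write the functional equation as $\zeta(s)=\chi(s)\zeta(1-s)$. For $\operatorname{Im}s>0$ let $\mathcal Z(s)=\chi(1-s)^{1/2}\zeta(s)$, with the branch for which $\mathcal Z(\frac12+it)=Z(t)$. Define
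\[
H_\rho(x)=x\,\mathcal Z\Big(\rho+\frac{4ix}{L}\Big),\qquad
G(s)=\sum_{n\ge1}P\Big(\frac{\log n}{L}\Big)n^{-s}.
\]
Here $P$ is a smooth real function on $[0,\infty)$, supported in $[0,\vartheta]$ for some $\vartheta<\frac12$. Thus $G$ is a smoothed form of the amplifier in \cite{CGG1}. Fix a smooth $w\ge0$, supported in $(1,2)$, with $\int w=1$. The proof rests on two lemmas, established in Sections 3 and 4.

\begin{lemma}\label{mean}
There is an entire function $K_P(x,x')$ such that, uniformly for bounded complex $x,x'$,
\[
\sum_\rho w\Big(\frac\gamma T\Big)H_\rho(x)H_\rho(x')G(\rho)G(1-\rho)=\frac{3TL^5}{64\pi^3}\big(K_P(x,x')+o(1)\big).
\]
If $P$ tends in $L^1$ to the indicator function of $[0,\frac12]$, then $K_P$ tends locally uniformly to
\begin{multline*}
K(x,x')=\big(S(x-x')-S(x)S(x')\big)\\
\times\big(\cos(x-x')+S(x-x')-S(x')\cos x-S(x)\cos x'\big),
\end{multline*}
where $S(x)=(\sin x)/x$.
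\end{lemma}

By Cauchy's formula for the $g_n$, we have $Q(g)=\Lambda\big(g(z)g(z')\big)$, where the linear functional $\Lambda$ is integration against a fixed bounded symmetric kernel on $|z|=|z'|=2$.

\begin{lemma}\label{positive}
Let $\tau=3\pi/5$ and
\[
k(z,z')=(\tau^2zz')^{-2}e^{\tau^2(z^2+z'^2)/4}K(\tau z,\tau z').
\]
Then $\Lambda(k)>10^{-3}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The function $H_\rho$ vanishes to order at least two at the origin, so
\[
g_\rho(z)=(\tau z)^{-2}e^{\tau^2z^2/4}H_\rho(\tau z)
\]
is holomorphic for $|z|\le2$. On RH it is real on the real axis, and $G(\rho)G(1-\rho)=|G(\rho)|^2$. Fix $P$ close enough to the indicator function of $[0,\frac12]$. The two lemmas give
\[
\sum_\rho w\Big(\frac\gamma T\Big)|G(\rho)|^2Q(g_\rho)\ge c_0TL^5
\]
for some $c_0>0$ and all large $T$. RH implies the Lindel\"of bound for $\zeta$ and for its partial sums of length at most $T$, so each term is $O(T^\varepsilon)$. Hence $Q(g_\rho)>0$ for $\gg T^{1-\varepsilon}$ zeros with $\gamma\in[T,2T]$.

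For these zeros, $g_\rho$ does not vanish on $[-1,1]$, by \eqref{test}. Therefore $\rho$ is simple, and no other ordinate lies within
\[
\frac{4\tau}{L}=\frac65\cdot\frac{2\pi}{L}
\]
of $\gamma$. As $\log\gamma>L$, we obtain $\delta^*(\gamma)>6/5$.
\end{proof}

\begin{remark}
Theorem \ref{main} falls short of the conjecture $\lambda=\lambda^*=\infty$, and it does not improve the known bound for a single gap. We also do not obtain a positive proportion of zeros, or three consecutive large gaps.
\end{remark}

\begin{remark}
Neither lemma uses RH. The proof of Lemma \ref{mean} follows the plan of \cite{CGG2,B}, and the way it avoids the Generalized Riemann Hypothesis is due to Bui and Heath-Brown \cite{BH}. A proof of RH has recently been announced by Alp\"oge (see the account in arXiv:2612.41354). We do not use that announcement.
\end{remark}

\noindent\textbf{Notation.} We write $y=T^\vartheta$ and $e(x)=e^{2\pi ix}$, and $d(n)$ is the divisor function. For a function $f$ on $[0,\infty)$, $f_{[j]}$ is its $j$-fold integral from $0$. Implied constants may depend on $P$, $w$, $\varepsilon$ and the bounds on the shifts.

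\section{Various lemmas}

The first lemma is a smoothed form of a lemma of Gonek \cite{G}.

\begin{lemma}\label{phase}
Let $W$ be supported in $[1,2]$, with $W^{(j)}\ll_j1$, and let $c=1+O(1/L)$. For all $r>0$,
\[
\frac1{2\pi}\int W\Big(\frac tT\Big)\chi(1-c-it)r^{-c-it}dt=W\Big(\frac{2\pi r}T\Big)e(-r)+O(T^{1/2}r^{-c}).
\]
\end{lemma}

\begin{proof}
Stirling's formula gives
\[
\chi(1-c-it)=\Big(\frac t{2\pi}\Big)^{c-1/2}\exp\Big(it\log\frac t{2\pi e}-\frac{i\pi}4\Big)\big(1+O(1/t)\big),
\]
and the $O$-term contributes $O(T^{1/2}r^{-c})$. The phase of what remains has derivative $\log(t/2\pi r)$. If $2\pi r/T\notin[\frac12,4]$, one integration by parts suffices. Otherwise, stationary phase at $t=2\pi r$ gives the main term with an error $O(1/T)$.
\end{proof}

Next we quote \cite[Lemma 3]{CGG2}.

\begin{lemma}\label{factor}
For arithmetic functions $f_0,\dots,f_J$ and positive integers $h,l$,
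\[
(f_0*\cdots*f_J)(hl)=\sum_{h=h_0\cdots h_J}(\tilde f_0*\cdots*\tilde f_J)(l),
\]
where $\tilde f_j(m)=f_j(h_jm)$ if $(m,h_0\cdots h_{j-1})=1$, and $\tilde f_j(m)=0$ otherwise.
\end{lemma}

Put $\kappa(m,n)=\mu(q)/\varphi(q)$, where $q=n/(m,n)$. The following is a variant of \cite[Lemma 2]{BH}. We prove it because our coefficients are different and our moduli need not be square-free.

\begin{lemma}\label{BV}
Let $a=\mu*f_1*f_2*f_3*f_4$, where each $f_j$ has supremum and total variation $O(1)$ on $[1,T^3]$. Then
\[
\sum_{n\le y}\frac1n\max_{X\le nT}\bigg|\sum_{m\le X}a(m)\Big(e\Big(-\frac mn\Big)-\kappa(m,n)\Big)\bigg|\ll T.
\]
\end{lemma}

\begin{proof}
Write $m=hl$ and $n=hq$ with $(l,q)=1$, and expand $e(-l/q)$ in characters modulo $q$. The principal character gives $\kappa(m,n)$. Any other character is induced by a primitive character $\psi$ modulo some $r>1$, with $q=br$, and its Gauss sum has modulus at most $r^{1/2}$. Since $\varphi(q)\gg q/L$, our sum is
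\begin{equation}\label{reduce}
\ll L\sum_{h,b\le y}\frac1{hb^2}\sum_RR^{-3/2}\,\Sigma(R).
\end{equation}
Here $R$ runs over the powers of $2$ in $[2,2y]$, and with $x=bRT$,
\[
\Sigma(R)=\sum_{R/2<r\le R}\ \sideset{}{^*}\sum_{\psi\bmod r}\max_{X\le x}\bigg|\sum_{\substack{l\le X\\(l,b)=1}}a(hl)\psi(l)\bigg|.
\]
By Lemma \ref{factor}, the coefficient in the inner sum is a sum of $d(h)^{O(1)}$ five-fold convolutions. In each, one factor is a bounded multiple of $\mu$, the others have bounded variation on $[1,x]$, and every variable is restricted to be coprime to some divisor of $hb$. The P\'olya--Vinogradov inequality shows that a factor of the second kind, twisted by $\psi$, has partial sums $O(d(hb)R^{1/2}L)$.

Suppose first that $R\le L^B$, with $B$ fixed. Split the variables into dyadic ranges. Ranges whose product is at most $x^{1/2}$ are estimated trivially. In all other cases some variable is $\gg x^{1/10}$, and we sum over it first. We use the bound just given, or the Siegel--Walfisz theorem if it is the M\"obius variable. This yields $\Sigma(R)\ll_{A,B}d(hb)^{O(1)}xL^{-A}$ for every $A$, which is acceptable in \eqref{reduce}.

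Now let $R>L^B$, and let $\mu_0$ be the restriction of $\mu$ to $[1,x^{1/3}]$. On $[1,x]$ we have Heath-Brown's identity
\[
\mu=3\mu_0-3\mu_0*\mu_0*1+\mu_0*\mu_0*\mu_0*1*1 .
\]
Insert this, and restrict the variables, of which there are at most nine, to ranges $[N_j,2N_j)$ with $\prod N_j\le x$.

If some $N_j>x^{2/3}$, that variable is not a M\"obius variable. The P\'olya--Vinogradov bound then gives a contribution $O(d(hb)x^{1/3}R^{5/2}L)$.

Otherwise the variables can be collected into two products, of sizes $M,N\ll x^{2/3}$ with $MN\ll x$. Indeed, if some $N_j\ge x^{1/3}$, take that variable alone. If not, multiply variables together until the product first reaches $x^{1/3}$ or none is left. The bilinear form of the large sieve \cite[Chapter 28]{D} states that
\begin{multline*}
\sum_{r\le R}\ \sideset{}{^*}\sum_{\psi\bmod r}\max_X\bigg|\sum_{\substack{m\le M,\ n\le N\\mn\le X}}u_mv_n\psi(mn)\bigg|\\
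\ll(M+R^2)^{1/2}(N+R^2)^{1/2}\|u\|_2\|v\|_2\log(2MN).
\end{multline*}
So these ranges contribute $\ll(x+x^{5/6}R+x^{1/2}R^2)L^{O(1)}$.

Since $R^3/x\ll y^2/T\le1$, we conclude that
\[
R^{-3/2}\,\Sigma(R)\ll d(hb)^{O(1)}L^{O(1)}\,bT\big(R^{-1/2}+(y^2/T)^{1/6}\big),
\]
with absolute exponents. The lemma follows from \eqref{reduce} once $B$ is large enough.
\end{proof}

The last lemma identifies the main term. For $\alpha,\beta\in\mathbb C$, let
\[
f(t)=\frac{e^{-\alpha t}-e^{-\beta t}}{\beta-\alpha},\qquad F(t)=\int_0^tP(u)f(t-u)\,du,
\]
and define
\begin{multline}\label{NP}
N_P(\alpha,\beta)=e^{(\alpha+\beta)/2}\int_0^{1/2}P(t)\Big\{\big(\tfrac12F(1)-F_{[1]}(1)\big)f(t)-F(1)f_{[1]}(t)\\
-\big(\tfrac12f(1)-f_{[1]}(1)\big)F(t)+f(1)F_{[1]}(t)\Big\}dt
\end{multline}
and
\begin{equation}\label{KP}
K_P(x,x')=64xx'\big(N_P(4ix,4ix')+N_P(-4ix,-4ix')\big).
\end{equation}
These functions are entire. They make sense for every $P\in L^1[0,\frac12]$, and depend continuously on $P$, uniformly on compact sets.

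\begin{lemma}\label{identity}
If $P$ is the indicator function of $[0,\frac12]$, then $K_P=K$.
\end{lemma}

\begin{proof}
In this case $F=f_{[1]}$ on $[0,\frac12]$, while $F(1)=f_{[1]}(1)-f_{[1]}(\frac12)$ and $F_{[1]}(1)=f_{[2]}(1)-f_{[2]}(\frac12)$. The integral in \eqref{NP} therefore equals
\[
f_{[1]}(\tfrac12)\Big(\frac{f_{[1]}(1)-f_{[1]}(\frac12)}2-f_{[2]}(1)+2f_{[2]}(\tfrac12)\Big)+f(1)\Big(f_{[3]}(\tfrac12)-\frac{f_{[2]}(\frac12)}2\Big).
\]
Put $A=e^{-\alpha/2}$, $B=e^{-\beta/2}$ and
\begin{gather*}
p(\alpha)=\frac{1-A}\alpha,\qquad m(\alpha)=\frac{Ap(\alpha)}2-p(\alpha)^2,\\
n(\alpha)=\frac1{\alpha^3}-\frac1{8\alpha}-A\Big(\frac1{2\alpha^2}+\frac1{\alpha^3}\Big).
\end{gather*}
Carrying out the integrations, we find
\[
N_P(\alpha,\beta)=\frac{(p(\alpha)-p(\beta))(m(\alpha)-m(\beta))+(A^2-B^2)(n(\alpha)-n(\beta))}{AB(\alpha-\beta)^2}.
\]
We claim that
\begin{equation}\label{NJ}
N_P(\alpha,\beta)+N_P(-\alpha,-\beta)=J(\alpha,\beta)+J(-\alpha,-\beta),
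\end{equation}
where
\[
J(\alpha,\beta)=-\frac1{\alpha\beta}\Big(\frac{p(\beta-\alpha)}2-p(-\alpha)p(\beta)\Big)\Big(\frac12-p(\alpha)-p(-\beta)+p(\alpha-\beta)\Big).
\]
On expansion, each side of \eqref{NJ} is a combination of the monomials $A^iB^j$ with $|i|,|j|\le1$, whose coefficients are rational in $\alpha,\beta$. On both sides the coefficients of $AB$, $A$ and $A/B$ are, respectively,
\[
\frac{\alpha+\beta}{\alpha^3\beta^3},\qquad\frac{\beta-2}{\alpha\beta^3(\alpha-\beta)},\qquad
\frac{\omega}{\alpha\beta(\alpha-\beta)}\Big(\omega-\frac2{\alpha-\beta}\Big),
\]
with $\omega=\frac12+\frac1\alpha-\frac1\beta$. Both sides are invariant under $(\alpha,\beta)\mapsto(\beta,\alpha)$ and $(\alpha,\beta)\mapsto(-\alpha,-\beta)$, so all the nonconstant monomials agree. The difference of the two sides is thus a rational function. It is entire and tends to $0$ along generic rays, so it vanishes.

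Finally, $p(4ix)=\frac12e^{-ix}S(x)$. Hence $128xx'J(4ix,4ix')$ equals
\begin{equation}\label{product}
\big(S(x-x')-S(x)S(x')\big)\big(e^{i(x-x')}-e^{ix}S(x')-e^{-ix'}S(x)+S(x-x')\big).
\end{equation}
The mean of \eqref{product} and its value at $(-x,-x')$ is $K(x,x')$.
\end{proof}

\section{Proof of Lemma 1.1}

Fix $C\ge1$, suppose that $|\alpha|,|\beta|\le C$, and put $c=1+2C/L$ and
\[
\Phi_{\alpha,\beta}(s)=\mathcal Z(s+\alpha/L)\,\mathcal Z(s+\beta/L)\,G(s)G(1-s).
\]
By convexity, $\Phi_{\alpha,\beta}(s)\ll yT^{1/2+\varepsilon}$ for $1-c\le\operatorname{Re}s\le c$ and $\operatorname{Im}s\asymp T$.

For $T\le U\le2T$, integrate $\Phi_{\alpha,\beta}\mathcal Z'/\mathcal Z$ around the part of this strip between the heights $T$ and $U$. After moving these heights by $O(1)$, we may assume that $\mathcal Z'/\mathcal Z\ll L^2$ on the horizontal sides. The move and the horizontal sides together cost $O(yT^{1/2+\varepsilon})$. The relation $\overline{\mathcal Z(1-\bar s)}=\mathcal Z(s)$ turns the left side into the conjugate of the right side, with shifts $-\bar\alpha,-\bar\beta$. Integrating against $-w'(U/T)\,dU/T$, we obtain
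\begin{equation}\label{edges}
\sum_\rho w\Big(\frac\gamma T\Big)\Phi_{\alpha,\beta}(\rho)=\mathcal N(\alpha,\beta)+\overline{\mathcal N(-\bar\alpha,-\bar\beta)}+O(yT^{1/2+\varepsilon}).
\end{equation}
Here $\mathcal N(\alpha,\beta)=L\,\mathcal I'(0)$, where for $|\eta|\le C$,
\[
\mathcal I(\eta)=\frac1{2\pi}\int w\Big(\frac tT\Big)\frac{\mathcal Z(s+\eta/L)}{\mathcal Z(s)}\Phi_{\alpha,\beta}(s)\,dt,\qquad s=c+it .
\]

\subsection{Reduce $\mathcal I$ to an Euler product}

Let $\nu=(\alpha+\beta+\eta)/2$ and $W(x)=w(x)x^{\nu/L}$. The $\chi$-factors in $\mathcal I(\eta)$ combine to give
\[
\chi(1-s)\,e^\nu(t/T)^{\nu/L}\big(1+O(1/T)\big).
\]
Define $a(m)$ by
\[
\sum_m\frac{a(m)}{m^s}=\frac{\zeta(s+\alpha/L)\zeta(s+\beta/L)\zeta(s+\eta/L)}{\zeta(s)}\,G(s).
\]
Then $\sum|a(m)|m^{-c}\ll L^5$. Lemma \ref{phase}, with $r=m/n$, gives
\[
\mathcal I(\eta)=e^\nu\sum_n\frac1nP\Big(\frac{\log n}L\Big)\sum_ma(m)e\Big(-\frac mn\Big)W\Big(\frac{2\pi m}{nT}\Big)+O(yT^{1/2+\varepsilon}).
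\]
By Lemma \ref{BV} and partial summation, we may replace $e(-m/n)$ by $\kappa(m,n)$ at a cost of $O(T)$.

Extend $P$ to a smooth compactly supported function on $\mathbb R$. Then
\[
P(t)=\frac1{2\pi i}\int_{(3C)}\widetilde P(z)e^{-zt}dz,\qquad\text{where }\widetilde P(z)=\int_{\mathbb R}P(t)e^{zt}dt
\]
decays rapidly on vertical lines. Use this for both occurrences of $P$, and express $W$ through its Mellin transform $\widetilde W$. This gives
\begin{multline}\label{triple}
\mathcal I(\eta)=\frac{Te^\nu}{2\pi L}\,\frac1{(2\pi i)^3}\int_{(3C)}\int_{(3C)}\int_{(2C)}\widetilde P(z)\widetilde P(v)\widetilde W\Big(1+\frac uL\Big)e^uD\,du\,dv\,dz\\
+O(T),
\end{multline}
with the absolutely convergent series
\[
D=\sum_{m,n\ge1}\frac{a_z(m)\kappa(m,n)}{m^{1+u/L}\,n^{(v-u)/L}}.
\]
Writing $\zeta_L(u)=\zeta(1+u/L)$, the multiplicative function $a_z$ is given by
\[
\sum_m\frac{a_z(m)}{m^{1+u/L}}=\mathcal R(u):=\frac{\zeta_L(u+\alpha)\zeta_L(u+\beta)\zeta_L(u+\eta)\zeta_L(u+z)}{\zeta_L(u)}.
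\]

\subsection{Evaluate $\mathcal I$}

The value of $\kappa(p^i,p^j)$ is $1$ for $j\le i$, is $-1/(p-1)$ for $j=i+1$, and is $0$ otherwise. So the Euler factor of $D$ at $p$ is
\[
1+\frac{a_z(p)}{p^{1+u/L}}+\frac{a_z(p)}{p^{1+v/L}}-\frac1{p^{1+(v-u)/L}}+O(p^{-3/2}).
\]
It follows that
\[
D=E\cdot\frac{\mathcal R(u)\mathcal R(v)}{\zeta_L(v-u)},
\]
where the Euler product $E$ converges absolutely and uniformly on our lines. When all the shifts vanish, the Euler factor of $D$ is
\[
\sum_{i\ge0}\frac{d_3(p^i)}{p^i}\Big(i+1-\frac1{p-1}\Big)=\Big(1-\frac1p\Big)^{-5}\Big(1-\frac1{p^2}\Big).
\]
Thus $E\to6/\pi^2$ as $T\to\infty$, uniformly for bounded $u,v,z$.

For $C\le\operatorname{Re}u\le6C$, the classical estimates near the line $1$ give $\zeta_L(u)\ll(L/|u|)(1+|u|/L)^2$ and $1/\zeta_L(u)\ll|u|/L$. Hence
\[
L^{-5}D\ll|u|^{-2}\big(|v||z|(1+|u|/L)\big)^{O(1)}.
\]
Because $\widetilde P$ and $\widetilde W$ decay rapidly, dominated convergence applies in \eqref{triple}. Uniformly in $\alpha,\beta,\eta$, we get
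\[
\mathcal I(\eta)=\frac{3TL^4}{\pi^3}\bigg(\frac{e^\nu}{(2\pi i)^3}\iiint\widetilde P(z)\widetilde P(v)e^u(v-u)R(u)R(v)\,du\,dv\,dz+o(1)\bigg),
\]
where
\[
R(u)=\frac u{(u+\alpha)(u+\beta)(u+\eta)(u+z)}.
\]

\subsection{Evaluate $\mathcal N$}

By Cauchy's formula we may differentiate this asymptotic at $\eta=0$. Doing so introduces the factor $\frac12-\frac1u-\frac1v$.

Let a hat denote the Laplace transform on $[0,\infty)$. Then $\hat f(u)=1/((u+\alpha)(u+\beta))$ and $\hat F=\hat P\hat f$. Since
\[
\frac{v-u}{(u+z)(v+z)}=\frac1{u+z}-\frac1{v+z},
\]
the integral over $z$ produces $\hat P(u)-\hat P(v)$. We are left with
\[
\frac{e^{(\alpha+\beta)/2}}{(2\pi i)^2}\iint\widetilde P(v)e^u\big(\hat F(u)\hat f(v)-\hat f(u)\hat F(v)\big)\Big(\frac12-\frac1u-\frac1v\Big)du\,dv .
\]
For each function $\phi$ that occurs here, the $u$-integral sends $\hat\phi(u)$ to $\phi(1)$, and the $v$-integral sends $\hat\phi(v)$ to $\int_0^\infty P\phi$. Also $\hat\phi(u)/u$ is the transform of $\phi_{[1]}$. The last display is therefore exactly \eqref{NP}, and
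\[
\mathcal N(\alpha,\beta)=\frac{3TL^5}{\pi^3}\big(N_P(\alpha,\beta)+o(1)\big).
\]
As $P$ is real, $\overline{N_P(-\bar\alpha,-\bar\beta)}=N_P(-\alpha,-\beta)$. Take $\alpha=4ix$ and $\beta=4ix'$ in \eqref{edges} and multiply by $xx'$. This proves the asymptotic formula, with $K_P$ given by \eqref{KP}. The limit $K_P\to K$ follows from Lemma \ref{identity} and continuity in $P$. \qed

\section{Proof of Lemma 1.2}

We first write $K$ as a Gram kernel. Let $X$ and $V$ be independent and uniformly distributed on $[-1,1]$. For real continuous functions $\phi,\psi$ of $Y\in[-2,2]$, put
\[
\langle\phi,\psi\rangle=\mathbb E_V\operatorname{Cov}_X\big(\phi(1+X)-\phi(V+X),\ \psi(1+X)-\psi(V+X)\big).
\]
This form is positive semidefinite, and polynomials of degree at most one have norm zero. Let $\mathcal H$ be the associated Hilbert space.

For $\phi=e^{ixY}$ we have $\phi(1+X)-\phi(V+X)=e^{ixX}(e^{ix}-e^{ixV})$. So the bilinear pairing of $e^{ixY}$ with $e^{-ix'Y}$ is \eqref{product}, and
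\[
K(x,x')=\langle\cos xY,\cos x'Y\rangle+\langle\sin xY,\sin x'Y\rangle .
\]
Consequently $k(z,z')=\langle\mathbf g(z),\mathbf g(z')\rangle$, where
\[
\mathbf g(z)=(\tau z)^{-2}e^{\tau^2z^2/4}\big(\cos\tau zY,\ \sin\tau zY\big)=\sum_{n\ge0}\mathbf g_nz^n\in\mathcal H\oplus\mathcal H .
\]
Define $\mathbf g_\pm$ and $\mathbf q_n$ from $\mathbf g$ as in the introduction. Then
\begin{equation}\label{Lk}
\Lambda(k)=\|\mathbf g_+\|^2-\|\mathbf g_-\|^2-\sum_{n\ge0}\|\mathbf q_n\|^2 .
\end{equation}

Let $h_n$ be the monic Hermite polynomials, defined by $e^{ixY+x^2/4}=\sum h_n(Y)(ix)^n/n!$. Then
\[
\mathbf g_n=(-1)^{\lfloor n/2\rfloor+1}\frac{\tau^nh_{n+2}}{(n+2)!},
\]
placed in the first copy of $\mathcal H$ for even $n$ and in the second for odd $n$.

\subsection{The terms with $n\le4$}

Modulo polynomials of degree at most one, $h_2,\dots,h_6$ are
\[
Y^2,\quad Y^3,\quad Y^4-3Y^2,\quad Y^5-5Y^3,\quad Y^6-\tfrac{15}2Y^4+\tfrac{45}4Y^2 .
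\]
Integrating polynomials gives
\begin{gather*}
\|h_2\|^2=\tfrac{16}9,\quad\langle h_2,h_4\rangle=0,\quad\langle h_2,h_6\rangle=-\tfrac{124}{35},\\
\|h_4\|^2=\tfrac{1328}{525},\quad\langle h_4,h_6\rangle=-\tfrac{1816}{315},\quad\|h_6\|^2=22.407\ldots,\\
\|h_3\|^2=\tfrac83,\quad\langle h_3,h_5\rangle=-\tfrac{248}{105},\quad\|h_5\|^2=\tfrac{824}{189}.
\end{gather*}
The inner products that involve $\mathbf g_\pm$ can be read off from the elementary function $k$, since
\[
k(1,\pm1)=\|\mathbf g_+\|^2\pm\|\mathbf g_-\|^2,\qquad k(1,z)=\sum_{n\ge0}\langle\mathbf g_++\mathbf g_-,\mathbf g_n\rangle z^n .
\]
At $\tau=3\pi/5$ we obtain the following Gram matrices, each entry being within $10^{-5}$ of its true value:
\[
\begin{array}{c|rrrr}
&\mathbf g_+&\mathbf g_0&\mathbf g_2&\mathbf g_4\\\hline
\mathbf g_+&0.46608&0.40830&0.07041&-0.00850\\
\mathbf g_0&&0.44444&0&-0.03106\\
\mathbf g_2&&&0.05544&0.01496\\
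\mathbf g_4&&&&0.00689
\end{array}
\]
\[
\begin{array}{c|rrr}
&\mathbf g_-&\mathbf g_1&\mathbf g_3\\\hline
\mathbf g_-&0.34059&0.29319&0.05602\\
\mathbf g_1&&0.26319&0.04141\\
\mathbf g_3&&&0.01358
\end{array}
\]
Now $\mathbf q_0=\mathbf g_+-\mathbf g_0$, $\mathbf q_1=\mathbf g_--\mathbf g_1$, and $\mathbf q_n=\mathbf q_{n-2}-\mathbf g_n$ for $n\ge2$. Hence $\|\mathbf q_0\|^2,\dots,\|\mathbf q_4\|^2$ are less than
\[
0.0940,\quad0.0175,\quad0.0087,\quad0.0019,\quad0.0004,
\]
respectively. In particular,
\begin{equation}\label{head}
\|\mathbf g_+\|^2-\|\mathbf g_-\|^2>0.1254,\qquad\sum_{n\le4}\|\mathbf q_n\|^2<0.1225 .
\end{equation}

\subsection{The terms with $n\ge5$}

Indritz's inequality \cite{I} states that $|h_n(Y)|\le(n!/2^n)^{1/2}e^{Y^2/2}$ for real $Y$. From the definition of the norm,
\[
\|\phi\|\le\big(\mathbb E\,\phi(1+X)^2\big)^{1/2}+\big(\mathbb E\,\phi(V+X)^2\big)^{1/2}.
\]
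With $I=\int_0^2e^{Y^2}dY=16.452\ldots$, we have $\mathbb E\,e^{(1+X)^2}=I/2$ and $\mathbb E\,e^{(V+X)^2}=I-(e^4-1)/4$. The square roots of these two numbers add up to less than $4.62$. Thus
\[
\|\mathbf g_n\|\le b_n:=\frac{4.62\,\tau^n}{\sqrt{2^{n+2}(n+2)!}} .
\]
Here $b_7<0.029$, and $(b_{n+1}/b_n)^2\le\tau^2/20<0.18$ for $n\ge7$. Summing two geometric series, we find
\[
\sum_{n\ge5}\|\mathbf q_n\|^2\le\frac{0.029^2}{0.82^3}<0.0016 .
\]
Together with \eqref{Lk} and \eqref{head}, this gives $\Lambda(k)>0.1254-0.1225-0.0016>10^{-3}$. \qed

\section{Proof of Theorem 1.2}

Let
\[
M(s)=\sum_{n\le y}\mu(n)P_0\Big(\frac{\log(y/n)}{\log y}\Big)n^{-s},\qquad P_0(x)=(1+\vartheta)x-\vartheta x^2 .
\]
Bui and Heath-Brown \cite[Section 2]{BH} proved on RH that
\[
\sum_{0<\gamma\le T}\zeta'(\rho)M(\rho)\sim c_1\frac{TL^2}{2\pi},\qquad
\sum_{0<\gamma\le T}|\zeta'(\rho)M(\rho)|^2\sim c_2\frac{TL^3}{2\pi},
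\]
where $c_1^2/c_2\to19/27$ as $\vartheta\to\frac12^-$. Fix $\vartheta$ with $c_1^2/c_2>19/27-\varepsilon/2$.

For $0<c\le1$, call a zero \emph{crowded} if it is multiple or if another zero lies within $2\pi c/L$ of it. We shall show that the crowded zeros contribute $O(cTL^2)$ to the first sum. Cauchy's inequality then shows that the other zeros have lower density at least $(c_1-O(c))^2/c_2$, and the theorem follows on taking $c$ small.

Let $I_\gamma=[\gamma-2\pi/L,\gamma+2\pi/L]$. At a crowded zero, Taylor's theorem gives
\[
|\zeta'(\rho)|\le\frac{\pi c}L\max_{t\in I_\gamma}|\zeta''(\tfrac12+it)| .
\]
Put $A(t)=L^{-2}|\zeta''|+L^{-3}|\zeta'''|$ and $B(t)=|M|+L^{-1}|M'|$, with all functions evaluated at $\frac12+it$. Let $n(t)$ count the $\gamma\le T$ with $t\in I_\gamma$. Apply the inequality $\max_{I_\gamma}|\phi|\ll\int_{I_\gamma}(L|\phi|+|\phi'|)$ to $\zeta''$ and to $M$. The crowded zeros then contribute
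\begin{equation}\label{crowded}
\ll cL^3\int_{|u|\le4\pi/L}\int_1^{T+1}n(t)A(t+u)B(t)\,dt\,du .
\end{equation}

Montgomery's pair correlation theorem \cite{Mo} gives $\int n(t)^2dt\ll T$. The standard bound for the mollified second moment \cite{C,Y} is
\[
\int_1^{T+1}|\zeta(\tfrac12+\alpha+it)M(\tfrac12+it)|^2dt\ll T,
\]
uniformly for complex $\alpha\ll1/L$. It holds with any fixed polynomial vanishing at $0$ in place of $P_0$, and so also with $M'/L$ in place of $M$. Cauchy's formula in $\alpha$ now gives $\int A(t+u)^2B(t)^2dt\ll T$. By Cauchy's inequality, \eqref{crowded} is $O(cTL^2)$, as required. \qed

\end{document}
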